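\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\MIS}{\textsf{MIS}}
\newcommand{\IS}{\textsf{IS}}
\newcommand{\HR}{\textsf{HR}}

\title{Hypergraph Reconstruction via MIS Queries:\\ Quadratic in the Degree for Every Edge Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsf{Hypergraph Reconstruction} (\HR) problem, the edges of a hidden $r$-uniform hypergraph on $n$ known vertices have to be recovered from the answers of an oracle. A \textsf{Maximal Independent Set} (\MIS) oracle receives a set of vertices and returns an adversarially chosen maximal subset that contains no edge.

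Konrad, O'Sullivan and Traistaru [ITCS 2025] showed that $O(\Delta^2\log n)$ \MIS{} queries reconstruct a graph of maximum degree $\Delta$. For edges of constant size $r$, their method takes $O(\Delta^r\log n)$ queries. We prove that the true exponent of $\Delta$ is $2$ for every $r$. For all $r\ge2$ and $n\ge 2r\Delta$, the query complexity is $r\Delta^2$ up to factors poly-logarithmic in $n$.
\begin{enumerate}
\item We give a deterministic adaptive algorithm with $r\Delta^2\log^2 n\cdot\log^{O(1)}(r\Delta)$ queries. For constant $r$, we also give a randomized algorithm with $O(\Delta^2\log(2\Delta)\log n)$ queries in $O(\log(2\Delta))$ rounds.
\item For $r\ge3$, every adaptive randomized algorithm needs $\Omega(r\Delta^2\log\frac{n}{r\Delta})$ queries. Adaptivity is essential: for constant $r\ge 2$, the non-adaptive randomized complexity is $\Theta(\min\{n^r,\Delta^r\log n\})$. The case $r=2$ answers a question of Michel and Scott in the negative.
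\end{enumerate}
\end{abstract}

\section{Introduction}
A query algorithm sees its input only through an oracle and is charged for the number of oracle calls. It is \emph{non-adaptive} if it submits all its queries in one batch. It uses $k$ \emph{rounds} if it submits $k$ batches, each chosen after the previous one has been answered. A basic question about any oracle is how many calls it takes to learn the whole input.

\subparagraph*{Hypergraph Reconstruction.}
A hypergraph $G=(V,E)$ is \emph{$r$-uniform} if each edge is a set of $r$ vertices. The \emph{degree} of a vertex is the number of edges containing it, and a vertex set is \emph{independent} if it contains no edge. In \textsf{Hypergraph Reconstruction} (\HR), the algorithm knows $V$ and $r\ge2$ and has to output $E$. We write $n=|V|$, and $\Delta\ge 1$ is an upper bound on the degrees.

The problem has mostly been studied with \textsf{Independent Set} (\IS) queries, which report whether a given set is independent. One motivation is to find out which groups of chemicals react. Angluin and Chen showed that $O(m\log n)$ \IS{} queries reconstruct a graph with $m$ edges \cite{ac08}, and that $2^{4r}m\cdot\poly(r,\log n)$ queries reconstruct an $r$-uniform hypergraph \cite{ac06}. See \cite{abm14} for non-uniform hypergraphs and \cite{bhw22} for hypergraphs of low degree. Since an \IS{} answer is a single bit, all these bounds grow at least linearly with the number of edges.

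\subparagraph*{MIS Queries.}
Konrad, O'Sullivan and Traistaru \cite{kot25} introduced an oracle without this limitation. On a query $Q\subseteq V$, a \textsf{Maximal Independent Set} (\MIS) oracle returns an inclusion-wise maximal independent subset of $Q$. An adversary chooses this subset, knowing all queries submitted so far, including the rest of the current batch. They proved that $O(\Delta^2\log n)$ random non-adaptive queries reconstruct a graph, and that $\Omega(\Delta^2+\log n)$ queries are necessary even with adaptivity. So \MIS{} queries are exponentially stronger than \IS{} queries on graphs of small degree.

The oracle is equally natural for hypergraphs, since the greedy algorithm computes an answer. However, the sampling argument of \cite{kot25} then needs about $\Delta^r\log n$ queries, and the advantage over \IS{} queries is lost once $r\log\Delta$ exceeds $\log n$. We ask whether this loss is inherent, or whether maximal independent sets are as informative about large edges as they are about pairs.

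\subsection{Our Results}
We show that the loss is inherent for non-adaptive algorithms and that adaptivity removes it. With adaptivity, the edge size costs a factor of about $r$ and does not affect the exponent of $\Delta$. Table~\ref{tab:results} lists the bounds. They concern queries only, and we make no claim about running time.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
 & Algorithm & Lower Bound\\ \hline
Adaptive, any $r$ & $r\Delta^2\log^2n\cdot\log^{O(1)}(r\Delta)$ (\textbf{Thm.~\ref{thm:det}}) & $\Omega(r\Delta^2\log\frac n{r\Delta})$ (\textbf{Thm.~\ref{thm:lb-ad}})\\
Adaptive, constant $r$ & $O(\Delta^2\log(2\Delta)\log n)$ (\textbf{Thm.~\ref{thm:rand}}) & $\Omega(\Delta^2\log\frac n{\Delta})$ (\textbf{Thm.~\ref{thm:lb-ad}})\\
Non-adaptive, constant $r$ & $O(\min\{n^r,\Delta^r\log n\})$ (as in \cite{kot25}) & matching (\textbf{Thm.~\ref{thm:lb-na}})
\end{tabular}
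\caption{The first algorithm is deterministic and the others are randomized. All lower bounds hold for randomized algorithms. Theorem~\ref{thm:lb-ad} assumes $r\ge3$ and $n\ge2r\Delta$.\label{tab:results}}
\end{table}

\noindent\textbf{Algorithms.}
Our main result is a deterministic algorithm for \HR{} with $r\Delta^2\log^2n\cdot\log^{O(1)}(r\Delta)$ queries (\textbf{Theorem~\ref{thm:det}}). The constants are absolute, so $r$ and $\Delta$ may grow with $n$. The algorithm need not know $\Delta$ (\textbf{Corollary~\ref{cor:unknown}}). For instance, poly-logarithmically many \MIS{} queries suffice whenever $r$ and $\Delta$ are poly-logarithmic in $n$, whereas $\Omega(n\Delta)$ \IS{} queries are needed.

For constant $r$, a simpler randomized algorithm has the optimal dependence on $n$. It executes $O(\Delta^2\log(2\Delta)\log n)$ queries in $O(\log(2\Delta))$ rounds (\textbf{Theorem~\ref{thm:rand}}).

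\medskip\noindent\textbf{Lower Bounds.}
For constant $r$ and every $\Delta$, the non-adaptive randomized complexity is $\Theta(\min\{n^r,\Delta^r\log n\})$ (\textbf{Theorem~\ref{thm:lb-na}}). Thus adaptivity, which saves randomized algorithms at most a logarithmic factor on graphs, saves a factor of about $\Delta^{r-2}$ in general.

For $r\ge3$, adaptive algorithms need $\Omega(r\Delta^2\log\frac n{r\Delta})$ queries (\textbf{Theorem~\ref{thm:lb-ad}}). Together with the bound of \cite{kot25} for $r=2$, this shows that Theorem~\ref{thm:det} is optimal up to poly-logarithmic factors whenever $n\ge2r\Delta$.

\subsection{Techniques}
\textbf{Algorithms.}
As in \cite{kot25}, a set $g$ of $r$ vertices is exposed as a non-edge if some query contains $g$ but no edge that meets $g$. The obstacle in hypergraphs is that edges can overlap heavily. Suppose that $\Delta$ edges share $r-1$ vertices of $g$. The query must then contain $g$ and avoid $\Delta$ further vertices, which a uniform random sample does with probability about $\Delta^{-r}$.

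Our queries therefore consist of a random sample together with many \emph{planted} sets of size $r$. Both algorithms use the following exchange. Let $e$ and $g$ have the same size, and let $R$ be a random sample. Seeing $e$ appear in $g\cup R$ is exactly as likely as seeing $g$ appear in $e\cup R$, and the resulting sets have the same distribution. Hence the sets that obstruct $g$ are also the sets whose planting helps to cover $g$. If they form a hypergraph of degree $\Delta$, then about a $1/\Delta^2$ fraction of them can be planted at once.

The obstructing edges are unknown. The randomized algorithm plants \emph{any} hypergraph of degree at most $\Delta$ that explains why the remaining candidates have not yet been exposed. This hypergraph need not share a single edge with $G$. It still allows us to halve the sampling density, and at density below $1/(2r\Delta)$ only true edges remain.

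The deterministic algorithm maintains the polytope of fractional hypergraphs consistent with all answers, and it considers the point $x$ of maximum entropy. If $x$ has small degrees inside $Q$, then every answer to $Q$ lowers the maximum entropy in proportion to the weight of $x$ inside $Q$. The main work, in Lemma~\ref{lem:sparse}, is to find such a set of large weight. To lose only one factor of $r$, we relate the entropy of a candidate to its distance from the bulk of $x$, and we show that distant candidates can be covered more often.

\medskip\noindent\textbf{Lower Bounds.}
Against non-adaptive algorithms we hide sunflowers, that is, families of edges with $r-1$ common vertices. Against adaptive algorithms we combine $\Theta(\Delta)$ hidden instances with known edges that let the oracle switch off all but one of them. Each answer then carries one bit.

\subsection{Recent Developments and Related Work}
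Michel and Scott \cite{ms25} strengthened the lower bounds of \cite{kot25} for graphs. They proved $\Omega(\Delta^2\log(n/\Delta)/\log\Delta)$ for adaptive and $\Omega(\Delta^2\log(n/\Delta))$ for non-adaptive randomized algorithms, and they asked whether the latter bound can be attained. Theorem~\ref{thm:lb-na} with $r=2$ and $\Delta=\lfloor n/\log n\rfloor$ shows that it cannot. Both papers also ask for a deterministic adaptive algorithm that beats $O(\Delta^3\log(n/\Delta))$ queries on graphs. The case $r=2$ of Theorem~\ref{thm:det} does so for $\log^3n\le\Delta\le n/2$.

Several of our ingredients have precedents. Angluin and Chen \cite{ac06} use \IS{} queries formed from part of a known edge and a random sample. Ezra, Feldman, Molina and Schlesinger \cite{efms26} design queries that exclude all known edges and preserve a cheapest one, in order to find a hidden edge of minimum weight. Covering the non-edges of a \emph{known} hypergraph of bounded degree by independent sets was studied by Alon \cite{a86} for graphs and by R\"odl and Sales \cite{rs22} in general. Our entropy potential follows Winnow \cite{l88} and entropy projection \cite{kw99}, and the count of nearly disjoint tuples in Lemma~\ref{lem:sparse} is in the spirit of Erd\H{o}s and Tetali \cite{et90}. Our lower bounds adapt the counting arguments of \cite{ms25} and the method of disguised items from group testing \cite{a19,bps22}.

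\subsection{Outline}
Section~\ref{sec:ub} contains the algorithms and Section~\ref{sec:lb} the lower bounds. Section~\ref{sec:conclusion} lists the gaps that remain.

\section{Algorithms}\label{sec:ub}
Subsection~\ref{sec:rand} presents the randomized algorithm, which shows the exchange in its simplest form. Subsection~\ref{sec:det} presents the deterministic algorithm, and Subsection~\ref{sec:unknown} removes its need to know $\Delta$.

An \emph{$r$-set} is a subset of $V$ of size $r$. The \emph{distance} between $r$-sets $e$ and $g$ is $|e\setminus g|=|g\setminus e|$. A \emph{$p$-sample} of a set contains each element independently with probability $p$, and $R_p$ denotes a $p$-sample of $V$. We write $U+v$ and $U-v$ for $U\cup\{v\}$ and $U\setminus\{v\}$. We may assume that $\Delta\le n^r$.

\subsection{Randomized Algorithm}\label{sec:rand}
An $r$-set is a \emph{candidate} as long as no answer has contained it. Edges always remain candidates.

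\begin{definition}[Blocking]
An $r$-uniform hypergraph $F$ \emph{blocks} an $r$-set $g$ in a set $U\supseteq g$ if $U$ contains an edge of $F$ that meets $g$. We let $b_F(g,p)$ be the probability that $F$ blocks $g$ in $g\cup R_p$.
\end{definition}

A vertex of $Q$ can be missing from the answer only if it lies in an edge inside $Q$. So if $g\subseteq Q$ and $G$ does not block $g$ in $Q$, then $g$ is no longer a candidate after the query $Q$.

\begin{algorithm}[ht]
\begin{algorithmic}
\REQUIRE $V$, $r$, $\Delta$, a large constant $C$
\STATE $\ell\gets\lceil C4^rr^2\Delta^2\ln n\rceil$, \ $\eta\gets1/(4r\Delta^2)$, \ $p\gets1/2$
\STATE query $\ell$ independent $\frac12$-samples of $V$
\WHILE{$p\ge1/(2r\Delta)$}
\STATE choose an $r$-uniform $F$ of maximum degree at most $\Delta$ with $b_F(g,p)\ge\frac12$ for every candidate $g$ (abort if there is none)
\STATE query $\ell$ independent sets $Q=(R\cup\bigcup_{e\in A}e)\cap T$, where $R$ is a $2p$-sample of $V$, $T$ is a $\frac14$-sample of $V$, and $A$ is an $\eta$-sample of the edges of $F$, all independent
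\STATE $p\gets p/2$
\ENDWHILE
\RETURN the set of candidates
\end{algorithmic}
\caption{Randomized hypergraph reconstruction\label{alg:rand}}
\end{algorithm}

\begin{lemma}\label{lem:halve}
Suppose that $b_F(g,p)\ge\frac12$ and $b_G(g,p/2)<\frac12$. With probability at least $4^{-r}\eta/8$, a query $Q$ drawn in the loop of Algorithm~\ref{alg:rand} contains $g$, and $G$ does not block $g$ in $Q$.
\end{lemma}
\begin{proof}
We condition on $g\subseteq T$, which has probability $4^{-r}$. Call the pair $(R,T)$ \emph{good} if $F$ blocks $g$ in $g\cup R$ and $G$ does not block $g$ in $g\cup(R\cap T)$. The union of two independent $p$-samples has density at most $2p$, so $b_F(g,2p)\ge\frac34$. Outside $g$, the set $R\cap T$ is a $(p/2)$-sample. Hence $(R,T)$ is good with probability at least $\frac14$. For an edge $e$ of $F$ that meets $g$, call a good pair \emph{$e$-good} if $e\subseteq g\cup R$. Then
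\[
\sum_e\Pr[(R,T)\text{ is $e$-good}]\ge\tfrac14 .
\]

Fix $e$. Let $\pi$ be an involution of $V$ that swaps $e\setminus g$ with $g\setminus e$ and fixes all other vertices. The pairs $(\pi(R),T)$ and $(R,T)$ have the same distribution. Suppose that $(\pi(R),T)$ is $e$-good. Then $e\setminus g\subseteq\pi(R)$, so $g\setminus e\subseteq R$ and $e\cup R=g\cup\pi(R)$. Therefore $B=(e\cup R)\cap T$ contains $g$, and $G$ does not block $g$ in $B$.

In each of the at most $r\Delta$ edges of $G$ that meet $g$, select a vertex outside $B$. At most $r\Delta^2+r\Delta\le2r\Delta^2$ edges of $F$ contain a selected vertex or meet $g$. With probability at least $\eta(1-2r\Delta^2\eta)=\eta/2$, the edge $e$ is in $A$ and the rest of them are not. In that case $Q$ contains $g$ and no selected vertex, so $G$ does not block $g$ in $Q$.

The events constructed for different $e$ are disjoint, because in each of them $e$ is the only member of $A$ that meets $g$. Summing over $e$ gives the bound $4^{-r}\cdot\frac14\cdot\frac\eta2$.
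\end{proof}

\begin{theorem}\label{thm:rand}
Algorithm~\ref{alg:rand} executes $O(4^rr^2\Delta^2\log(r\Delta)\log n)$ \MIS{} queries in $O(\log(r\Delta))$ rounds. It reconstructs every $r$-uniform hypergraph of maximum degree at most $\Delta$ with probability at least $1-1/n$.
\end{theorem}
\begin{proof}
The bounds on queries and rounds are immediate. We claim that, with the stated probability, every candidate $g$ satisfies $b_G(g,p)\ge\frac12$ whenever the loop condition is tested.

If $b_G(g,\frac12)<\frac12$, then each query of the first round removes $g$ from the candidates with probability at least $2^{-r-1}$. Now suppose that the claim holds at the start of an iteration. Then $F=G$ is a valid choice, so the algorithm does not abort. Whichever $F$ it chooses, Lemma~\ref{lem:halve} applies to every candidate with $b_G(g,p/2)<\frac12$. In both cases, $g$ survives the round with probability at most $\exp(-\ell4^{-r}\eta/8)\le n^{-Cr/32}$. A union bound over at most $n^r$ sets and $O(r\log n)$ rounds proves the claim.

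At the end, $p<1/(2r\Delta)$. If $g$ is not an edge, then each edge that meets $g$ has a vertex outside $g$, so $b_G(g,p)\le r\Delta p<\frac12$. Thus the candidates are exactly the edges.
\end{proof}

\subsection{Deterministic Algorithm}\label{sec:det}
A \emph{fractional hypergraph} $x$ gives each $r$-set $e$ a weight $x_e\in[0,1]$. For $U\subseteq V$ and $v\in V$, let
\[
x(U)=\sum_{e\subseteq U}x_e,\qquad x(U;v)=\sum_{e:\ v\in e\subseteq U}x_e,\qquad H(x)=\sum_eh(x_e),
\]
where $h(t)=-t\ln t-(1-t)\ln(1-t)$. For a polytope $P$ of fractional hypergraphs, let $H(P)=\max_{x\in P}H(x)$, with $H(\varnothing)=0$. For $I\subseteq Q\subseteq V$, define
\[
P_{Q,I}=\{y\in P\ :\ y(I)=0,\text{ and }y(I+v;v)\ge1\text{ for all }v\in Q\setminus I\}.
\]
If $I$ is a valid answer to $Q$, then the indicator vector $\mathbf 1_E$ satisfies the new constraints. Note that no $r$-set occurs in two of these constraints.

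\begin{algorithm}[ht]
\begin{algorithmic}
\REQUIRE $V$, $r$, $\Delta$
\STATE $P\gets$ the set of fractional hypergraphs $x$ with $x(V;v)\le\Delta$ for all $v\in V$
\WHILE{$H(P)\ge1/12$}
\STATE choose $Q\subseteq V$ that minimizes $\max_{I\subseteq Q}H(P_{Q,I})$
\STATE $I\gets\text{query}(Q)$, \ $P\gets P_{Q,I}$
\ENDWHILE
\RETURN $\{e:x_e>1/2\}$, where $x$ maximizes $H$ on $P$
\end{algorithmic}
\caption{Deterministic hypergraph reconstruction\label{alg:det}}
\end{algorithm}

We have to show that some query always lowers $H(P)$ substantially. For the rest of this subsection, $P$ is the current polytope, it is non-empty, and $x$ maximizes $H$ on $P$. The first lemma says that points far from $x$ have low entropy.

\begin{lemma}\label{lem:gap}
Every $y\in P$ satisfies $H(x)-H(y)\ge\frac16\sum_e\gamma_e$, where
\[
\gamma_e=\max\{0,\ x_e-2y_e,\ y_e-2x_e,\ (1-x_e)-2(1-y_e)\}.
\]
\end{lemma}
\begin{proof}
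For $a,b\ge0$, let $J(a,b)=a\ln a+b\ln b-(a+b)\ln\frac{a+b}2$. Since $(x+y)/2\in P$,
\[
H(x)-H(y)\ge2H\Big(\frac{x+y}2\Big)-H(x)-H(y)=\sum_e\big(J(x_e,y_e)+J(1-x_e,1-y_e)\big).
\]
We have $J(0,0)=0$. Otherwise, the inequality $(1+u)\ln(1+u)+(1-u)\ln(1-u)\ge u^2$ with $u=\frac{a-b}{a+b}$ gives $J(a,b)\ge\frac{(a-b)^2}{2(a+b)}\ge 0$. If $a\ge2b$, then $u\ge\frac13$, so $J(a,b)\ge(a-2b)/6$. The lemma follows because $J$ is symmetric.
\end{proof}

Let $K$ be a large absolute constant, and set
\[
k=\lceil K\ln(r\Delta)\rceil,\qquad\beta=\frac1{16k^4}.
\]

\begin{definition}[Light sets and radius]
An $r$-set $g$ is \emph{light} if $x_g\le\beta/2$, and \emph{heavy} otherwise. The \emph{radius} $D_g$ of a light set is the largest $D\in\{1,\dots,r\}$ such that the $r$-sets at distance less than $D$ from $g$ have total weight at most $\beta/2$. We write
\[
X_D=\sum_{g\text{ light},\ D_g\ge D}x_g,\qquad X=\sum_{D=1}^rX_D=\sum_{g\text{ light}}D_gx_g,\qquad Y=\sum_{g\text{ heavy}}(1-x_g).
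\]
\end{definition}

We bound the entropy in terms of $X+Y$. We then give one query that makes progress proportional to $X$, and another for the case that $Y$ dominates.

\begin{lemma}\label{lem:entropy}
Let $N=100n^3\Delta/\beta$. Then $H(x)\le(X+Y)\ln N+\frac1{24}$ and $X+Y\le N$.
\end{lemma}
\begin{proof}
The total weight is at most $n\Delta$. Hence $X\le rn\Delta$, and there are at most $2n\Delta/\beta\le N/50$ heavy sets. This gives the second claim.

At most $n^{2D}$ sets lie within distance $D$ of a given $r$-set. A light set of radius $D<r$ has weight more than $\beta/2$ within distance $D$. By double counting, there are at most $2n\Delta n^{2D}/\beta\le(N/50)^D$ light sets of radius $D$. The bound $(N/50)^D$ also holds for $D=r$, since there are at most $n^r$ sets in total.

For $t\in[0,1]$ and $M\ge1$, we have $h(t)\le t(1-\ln t)\le t\ln M+1/M$. Apply this with $t=x_g$ and $M=N^{D_g}$ for light $g$, and with $t=1-x_g$ and $M=N$ for heavy $g$. The terms $1/M$ sum to at most $\sum_{D\ge1}50^{-D}+\frac1{50}<\frac1{24}$.
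\end{proof}

\begin{lemma}\label{lem:sparse}
For every $D\in\{1,\dots,r\}$, there is a set $Q$ with $x(Q;v)\le\frac14$ for all $v$ and
\[
x(Q)=\Omega\Big(\frac{D\,X_D}{k^9r\Delta^2}\Big).
\]
\end{lemma}
\begin{proof}
For $r$-sets $g$ and $e$, let $w_{g,e}=x_e|e\cap g|/r$. The \emph{load} of $g$ in a vertex set $U$ is
\[
w_g(U)=\sum_{e\subseteq U}w_{g,e}=\frac1r\sum_{z\in g}x(U;z)\le\Delta .
\]
Let $\eta=\beta/(8\Delta^2)$, $p_0=\eta^{1/r}$ and $p_1=p_0\eta^{1/D}$. For large $K$, we have $\ln(1/\eta)\le k$.

We construct a random set $U$. With probability $\frac12$, let $p=p_0$. Otherwise, draw $p$ from $[p_1,p_0]$ with density $D/(p\ln(1/\eta))$. Then draw $R_p$. Independently, make each pair $(e,v)$ with $v\in e$ \emph{active} with probability $\eta x_e/r$. An active pair \emph{plants} $e$ and \emph{deletes} $v$. Let $U$ consist of $R_p$ and all planted sets, minus all deleted vertices. A fixed vertex is planted with probability at most $\eta\Delta$ and deleted with probability at most $\eta\Delta/r$.

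Steps 1 and 2 show that light sets often lie in $U$ with a small load. The load is an average of degrees, and Steps 3 and 4 pass to a subset in which every degree is small.

\medskip\noindent\emph{Step 1: the exchange.}
Fix a light set $g$ with $D_g\ge D$. Call a vertex set $B$ \emph{useful} if $g\subseteq B$ and $w_g(B)\le\beta$. We claim that at least one of the following holds:
\begin{gather}
\Pr[R_p\text{ is useful}]\ge\eta/4,\label{eq:caseA}\\
\sum_e\sum_{v\in e\setminus g}w_{g,e}\Pr[(e\cup R_p)-v\text{ is useful}]\ge\frac{\beta D}{16k}.\label{eq:caseB}
\end{gather}
If $\Pr[w_g(g\cup R_{p_0})\le\beta]\ge\frac12$, then \eqref{eq:caseA} holds, because $g\subseteq R_{p_0}$ is an independent event of probability $\eta$. Assume the opposite.

Give the vertices independent uniform labels in $[0,1]$, and realize $R_q$ as the set of vertices with label less than $q$. For $e\ne g$, let $\tau_e$ be the largest label in $e\setminus g$. Call $e$ \emph{early} if $\tau_e<p_0$ and $w_g(g\cup R_{\tau_e})\le\beta$.

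Suppose that $w_g(g\cup R_{p_0})>\beta$. Add vertices to $g$ in the order of their labels until the load first exceeds $\beta$. Every $r$-set other than $g$ inside the resulting set is early. The sets at distance less than $D$ from $g$, including $g$, contribute at most $\beta/2$ to the load. So the values $w_{g,e}$ of the early sets at distance at least $D$ sum to at least $\beta/2$. By our assumption, this sum has expectation at least $\beta/4$. The sets with $\tau_e<p_1$ contribute at most $\Delta p_1^D\le\Delta\eta\le\beta/8$ to that expectation. Therefore
\begin{equation}\label{eq:early}
\sum_{e\ne g}w_{g,e}\Pr[e\text{ is early and }\tau_e\ge p_1]\ge\beta/8 .
\end{equation}
Let $d=|e\setminus g|$. Conditioning on the vertex $v$ that attains $\tau_e$ and on its label $q$, we see that the probability in \eqref{eq:early} equals
\[
\sum_{v\in e\setminus g}\int_{p_1}^{p_0}q^{d-1}\Pr\big[w_g((e\cup g\cup R_q)-v)\le\beta\big]\,dq
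=\sum_{v\in e\setminus g}\int_{p_1}^{p_0}\Pr[(e\cup R_q)-v\text{ is useful}]\,\frac{dq}q .
\]
The equality holds because the event on the left depends only on vertices outside $e\cup g$, while $g\setminus e\subseteq R_q$ has probability $q^d$. The density of $p$ at $q\in[p_1,p_0]$ is at least $D/(2kq)$, so \eqref{eq:caseB} follows.

\medskip\noindent\emph{Step 2: the other active pairs rarely interfere.}
We show that
\begin{equation}\label{eq:alpha}
\Pr[g\subseteq U\text{ and }w_g(U)\le2\beta]\ge\alpha:=\frac{\eta\beta D}{32kr}=\frac{D}{2^{16}k^9r\Delta^2}.
\end{equation}
Suppose that \eqref{eq:caseB} holds. For the analysis only, \emph{mark} each active pair $(e,v)$ independently with probability $|e\cap g|/r$. Thus $(e,v)$ is marked with probability $\eta w_{g,e}/r$. Condition on $(e,v)$ being marked and on a value of $R_p$ for which $B=(e\cup R_p)-v$ is useful. Each of the following events then has probability at most $\frac18$.
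\begin{enumerate}
\item Another pair is marked. The expected number of such pairs is at most $\eta\Delta$.
\item A vertex of $g$ is deleted. The expected number of such vertices is at most $\eta\Delta$.
\item The $r$-sets inside $U$ but not inside $B$ contribute more than $\beta$ to $w_g(U)$. An $r$-set with a vertex outside $B$ lies in $U$ only if another pair plants that vertex, so the expected contribution is at most $\eta\Delta\cdot\Delta=\beta/8$.
\end{enumerate}
If none of them occurs, then the event in \eqref{eq:alpha} holds and $(e,v)$ is the only marked pair. These outcomes are disjoint for different pairs. Summing gives probability at least $\frac12\cdot\frac\eta r\cdot\frac{\beta D}{16k}=\alpha$.

If \eqref{eq:caseA} holds instead, then Items 2 and 3 with $B=R_p$ give probability at least $\eta/8\ge\alpha$.

\medskip\noindent\emph{Step 3: sets of small load rarely accumulate at a vertex.}
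We first show that every $W\subseteq V$ satisfies
\begin{equation}\label{eq:spread}
\Pr[W\subseteq U]\le(\beta/\Delta)^{|W|/r}.
\end{equation}
Let $\theta=(\eta\Delta)^{1/r}$, so that $p\le\theta<1$. Let $S$ be the sum of $|e\cap W|$ over all active pairs $(e,v)$. Given the active pairs, $W\subseteq U$ has probability at most $\theta^{|W|-S}$. By convexity, $\theta^{-j}-1\le\frac jr\theta^{-r}$ for $0\le j\le r$. Hence
\[
\Ex[\theta^{-S}]\le\exp\Big(\eta\theta^{-r}\sum_ex_e\frac{|e\cap W|}r\Big)\le\exp(|W|/r).
\]
Thus $\Pr[W\subseteq U]\le(3\eta\Delta)^{|W|/r}$, which proves \eqref{eq:spread}.

Call an $r$-set $e\subseteq U$ \emph{quiet} if $w_e(U)\le k\beta$. Call a vertex $z$ \emph{crowded} if the quiet sets containing $z$ have total weight more than $\frac18$. If $e$ is quiet, then the $r$-sets inside $U$ that share at least $r/k^2$ vertices with $e$ have total weight at most $k^3\beta=1/(16k)$.

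Let $\Sigma$ be the sum of $x_{e_1}\cdots x_{e_k}$ over all sequences of $k$ sets that contain $z$, lie inside $U$, and pairwise share fewer than $r/k^2$ vertices. If $z$ is crowded, we can build such sequences from quiet sets one term at a time, with weight at least $\frac18-\frac1{16}$ available for each term. So $\Sigma\ge16^{-k}$ in this case. On the other hand, the union of such a sequence has at least $(k-1)r$ vertices, so $\Ex[\Sigma]\le\Delta^k(\beta/\Delta)^{k-1}$ by \eqref{eq:spread}. Markov's inequality gives
\[
\Pr[z\text{ is crowded}]\le16\Delta(16\beta)^{k-1}\le16\Delta2^{-k}.
\]

\medskip\noindent\emph{Step 4: cleaning.}
Form $U'$ by keeping each $z\in U$ independently with probability $\exp(-x(U;z)/(r\beta))$. An $r$-set $e\subseteq U$ survives with probability $\exp(-w_e(U)/\beta)$. This is at most $2^{-k}$ if $e$ is not quiet. So the surviving sets that contain $z$ and are not quiet have weight more than $\frac18$ with probability at most $8\Delta2^{-k}$. Together with Step 3, we get $\Pr[x(U';z)>\frac14]\le24\Delta2^{-k}$.

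Let $Q=\{z\in U':x(U';z)\le\frac14\}$. Then $x(Q;v)\le\frac14$ for all $v$. By \eqref{eq:alpha}, every light $g$ with $D_g\ge D$ satisfies
\[
\Pr[g\subseteq Q]\ge\exp(-2)\,\alpha-24r\Delta2^{-k}\ge\alpha/10 .
\]
The last inequality only requires $2^k$ to exceed a constant times $k^9r^2\Delta^3$, which holds for large $K$. Hence $\Ex[x(Q)]\ge\alpha X_D/10$, and some outcome attains this value.
\end{proof}

\begin{lemma}\label{lem:light}
There is a query $Q$ such that $H(x)-H(y)=\Omega\big(X/(k^{10}r\Delta^2)\big)$ for all $I\subseteq Q$ and $y\in P_{Q,I}$.
\end{lemma}
\begin{proof}
Since $\sum_{D\le r}1/D\le k$, some $D$ satisfies $DX_D\ge X/k$. Take $Q$ from Lemma~\ref{lem:sparse}, and consider the terms $\gamma_e$ of Lemma~\ref{lem:gap}. The sets inside $I$ have $y_e=0$, so they contribute at least $x(I)$. For each $v\in Q\setminus I$, the sets with $v\in e\subseteq I+v$ contribute at least $y(I+v;v)-2x(I+v;v)\ge\frac12\ge x(Q;v)$. Therefore
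\[
\sum_e\gamma_e\ge x(I)+\sum_{v\in Q\setminus I}x(Q;v)\ge x(Q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:heavy}
If $Y\ge4X$, then there is a query $Q$ such that $H(x)-H(y)=\Omega\big(Y/(k^{12}r\Delta^2)\big)$ for all $I\subseteq Q$ and $y\in P_{Q,I}$.
\end{lemma}
\begin{proof}
Each vertex lies in at most $d=2\Delta/\beta$ heavy sets. Let $\rho=1/(2rd^2)$, and let $A$ be a $\rho$-sample of the heavy sets. For every ordered pair $(g,e)$ of distinct intersecting heavy sets, fix a vertex $z_{g,e}\in e\setminus g$. Let $M$ consist of those $g\in A$ for which no vertex $z_{g,e}$ lies in a member of $A$. Every heavy set belongs to $M$ with probability at least $\rho(1-rd^2\rho)=\rho/2$. The members of $M$ are pairwise disjoint, and their union $Q$ contains no other heavy set.

Let $L$ be the family of light sets inside $Q$. If $e\in L$, then a fixed vertex of $e$ lies in some $a\in A$, and a fixed vertex of $e\setminus a$ lies in another member of $A$. So $\Pr[e\in L]\le(\rho d)^2\le\rho/4$. The light sets have total weight at most $X$. By averaging, we can fix $M$ such that
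\begin{equation}\label{eq:M}
\sum_{g\in M}(1-x_g)-4\sum_{e\in L}x_e\ge\rho\Big(\frac Y2-X\Big)\ge\frac{\rho Y}4 .
\end{equation}

Let $y\in P_{Q,I}$, and let $M'$ consist of the members of $M$ that are not contained in $I$. For $g\in M\setminus M'$, we have $y_g=0$ and hence $\gamma_g\ge x_g\ge\frac\beta2(1-x_g)$. For each $g\in M'$, pick a vertex $v\in g\setminus I$. The constraint $y(I+v;v)\ge1$ involves only members of $L$ and possibly $g$. No set occurs in two such constraints, so $\sum_{g\in M'}(1-y_g)\le\sum_{e\in L}y_e$. It follows that
\[
\sum_{g\in M'}\gamma_g+2\sum_{e\in L}\gamma_e\ \ge\sum_{g\in M'}\big((1-x_g)-2(1-y_g)\big)+2\sum_{e\in L}(y_e-2x_e)\ \ge\sum_{g\in M'}(1-x_g)-4\sum_{e\in L}x_e .
\]
Thus $\frac2\beta\sum_e\gamma_e$ is at least the left side of \eqref{eq:M}. By Lemma~\ref{lem:gap}, $H(x)-H(y)\ge\beta\rho Y/48=\Omega(\beta^3Y/(r\Delta^2))$.
\end{proof}

We can now prove the main result.

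\begin{theorem}\label{thm:det}
Algorithm~\ref{alg:det} is deterministic and reconstructs every $r$-uniform hypergraph of maximum degree at most $\Delta$. The number of \MIS{} queries it executes is
\[
O\big(r\Delta^2\log^{12}(r\Delta)\log^2(n\Delta)\big)=r\Delta^2\log^2n\cdot\log^{O(1)}(r\Delta).
\]
\end{theorem}
\begin{proof}
While $H(P)\ge\frac1{12}$, Lemma~\ref{lem:entropy} gives $X+Y\ge H(P)/(2\ln N)$. Apply Lemma~\ref{lem:heavy} if $Y\ge4X$, and Lemma~\ref{lem:light} otherwise. In either case, the query chosen by the algorithm multiplies $H(P)$ by at most
\[
1-\Omega\Big(\frac1{k^{12}r\Delta^2\ln N}\Big).
\]
By Lemma~\ref{lem:entropy}, the initial value of $H(P)$ is at most $N^2$. So the loop ends after $O(k^{12}r\Delta^2\ln^2N)$ queries, and $\ln N=O(\log(n\Delta))$.

The vector $y=\mathbf 1_E$ belongs to $P$ throughout, and it satisfies $\gamma_e\ge|x_e-y_e|$ for every $e$. At the end, Lemma~\ref{lem:gap} gives $\sum_e|x_e-y_e|\le6H(x)<\frac12$. Hence the algorithm returns $E$.
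\end{proof}

\subsection{An Algorithm without Knowledge of $\Delta$}\label{sec:unknown}
As in \cite{kot25}, we double a guess for $\Delta$. The final fractional hypergraph tells us when to stop.

\begin{corollary}\label{cor:unknown}
The bound of Theorem~\ref{thm:det} is also attained by a deterministic algorithm that is not given $\Delta$.
\end{corollary}
\begin{proof}
We may assume that $\Delta$ is the maximum degree of $G$, or $1$ if $G$ has no edges. Run Algorithm~\ref{alg:det} with the guesses $\Gamma=2,4,8,\dots$ in place of $\Delta$. The query bound for a run does not depend on the guess being correct. Accept a run if its final polytope $P$ is non-empty and the maximizer satisfies $x(V;v)\le\Gamma/8$ for all $v$.

If $\Gamma\ge16\Delta$, then $x(V;v)\le\Delta+\frac12\le\Gamma/8$ for all $v$, so the run is accepted. The costs of the runs grow geometrically, which gives the query bound.

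Suppose that a run with $\Gamma<\Delta$ is accepted. Let $\varepsilon=\Gamma/(2\Delta)$ and $y=(1-\varepsilon)x+\varepsilon\mathbf 1_E$. Then $y$ satisfies all constraints that come from answers, and $y(V;v)\le\Gamma/8+\Gamma/2$ for all $v$. So $y\in P$. At a vertex $v$ of degree $\Delta$, we have $y(V;v)-2x(V;v)\ge\Gamma/4\ge\frac12$. Lemma~\ref{lem:gap} then gives $H(x)\ge\frac1{12}$, a contradiction. Thus every accepted run has $\Gamma\ge\Delta$ and returns $E$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}
Subsection~\ref{sec:lb-na} treats non-adaptive algorithms and Subsection~\ref{sec:lb-ad} adaptive ones. A randomized algorithm is required to succeed with probability at least $2/3$ for every input and every valid oracle. By averaging over its coins, it suffices to show that deterministic algorithms fail on a suitable random input.

\subsection{Lower Bound for Non-adaptive Randomized Algorithms}\label{sec:lb-na}
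In this subsection $r\ge2$ is constant, $n$ is large, and implicit constants may depend on $r$. The first lemma handles small degrees by counting, as in \cite{ms25}.

\begin{lemma}\label{lem:na-small}
For $\Delta\le\sqrt n$, every non-adaptive algorithm needs $\Omega(\Delta^r\log n)$ queries.
\end{lemma}
\begin{proof}
Let $k=\lceil\Delta/2\rceil$. Choose disjoint sets $S$, $W$ and $W'$ of sizes $r-1$, $k-1$ and $k$ uniformly at random. The edges are $S+w$ for $w\in W\cup W'$. The oracle returns $Q$ if $Q$ is independent, and otherwise removes the first vertex of $S$ from $Q$.

Fix $t$ queries. Given $S$ and $W$, the answer to $Q$ can depend on $W'$ only if $Q\cap(S\cup W)=S$, and it then takes at most two values. For each value of $S\cup W$, at most one choice of $S$ satisfies this equation. So the equation holds with probability at most $\binom{r+k-2}{r-1}^{-1}\le(r-1)!/k^{r-1}$. With probability at least $\frac34$, it holds for at most $t'=4(r-1)!\,t/k^{r-1}$ queries.

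Given $S$ and $W$, there are at least $n^{k/3}$ equally likely sets $W'$. The success probability is therefore at most $\frac14+2^{t'}n^{-k/3}$. It reaches $\frac23$ only if $t=\Omega(k^r\log n)$.
\end{proof}

For large degrees, counting gives only a factor of $\log(n/\Delta)$. We show instead that a single edge can be hidden from all queries. We use Harris's inequality \cite{h60}: under a product measure, the probability that several increasing events all occur is at least the product of their probabilities.

\begin{lemma}\label{lem:na-large}
For $\sqrt n\le\Delta\le n$, every non-adaptive algorithm needs $\Omega(\min\{n^r,\Delta^r\log n\})$ queries.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor n^{1/4}\rfloor$ and $\rho=\Delta/(4n)$. Independently for $i=1,\dots,\ell$, choose a uniform $r$-set $f_i$ and a $\rho$-sample $W_i$ of $V\setminus f_i$. Let $S_i$ consist of the first $r-1$ vertices of $f_i$. The hypergraph has the edges $S_i+w$ for all $i$ and $w\in W_i$. In addition, a fair coin decides for each $i$ whether $f_i$ is added as an edge. With probability $1-o(1)$, the sets $f_i$ are pairwise disjoint and $|W_i|\le\Delta/2$ for all $i$. All degrees are then at most $\Delta/2+\ell+1\le\Delta$.

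Fix $t\le c\min\{n^r,\Delta^r\ln n\}$ queries, for a small constant $c>0$. Call $i$ \emph{hidden} if every query that contains $f_i$ meets $W_i$. Suppose that $f_i$ is not itself a query. By Harris's inequality, $i$ is then hidden with conditional probability at least $\exp(-\Psi(f_i))$, where
\[
\Psi(f)=\sum_{\text{queries }Q\supsetneq f}-\ln\big(1-(1-\rho)^{|Q|-r}\big).
\]
Consider a query with $s=|Q|-r\ge1$. Its term is at most $1/(\exp(\rho s)-1)\le r!/(\rho s)^r$. It contains $f_i$ with probability at most $(|Q|/n)^r\le((r+1)s/n)^r$. Hence $\Ex[\Psi(f_i)]=O(t/\Delta^r)$. Also, $f_i$ is a query with probability at most $t/\binom nr$. So for small $c$, with probability at least $\frac12$, the set $f_i$ is not a query and $\Psi(f_i)\le\frac18\ln n$. Each index is thus hidden with probability at least $\frac12n^{-1/8}$, independently of the others, and a hidden index exists with probability $1-o(1)$.

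Suppose that all these likely events occur, and let $i$ be the first hidden index. Condition on everything except the coin for $f_i$. The input is then equally likely to be a hypergraph $G^-$ without the edge $f_i$, or the hypergraph $G^+$ obtained by adding it. We give answers that are valid for both.

If $f_i\nsubseteq Q$, the two hypergraphs agree inside $Q$. Otherwise, take $w\in W_i\cap Q$ and $u\in S_i$. The set $S_i-u+w$ has $r-1$ vertices, so it is independent. Extend it to a maximal independent subset of $Q$ in $G^-$. This set omits $u$, because $S_i+w$ is an edge. It is therefore independent in $G^+$, where it is also maximal. So the algorithm succeeds with probability at most $\frac12+o(1)$.
\end{proof}

\begin{theorem}\label{thm:lb-na}
For every constant $r\ge2$ and every $\Delta\ge1$, the non-adaptive randomized \MIS{} query complexity of \HR{} is $\Theta(\min\{n^r,\Delta^r\log n\})$.
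\end{theorem}
\begin{proof}
Lemmas~\ref{lem:na-small} and~\ref{lem:na-large} give the lower bound for $\Delta\le n$, and the case $\Delta=n$ implies it for larger $\Delta$.

For the upper bound, we can query every $r$-set. Alternatively, as in \cite{kot25}, we query $p$-samples with $p=1/(\Delta+1)$ and return the candidates. For a non-edge $g$, select a vertex outside $g$ in each edge that meets $g$. A query contains $g$ and no selected vertex with probability at least $p^r(1-p)^{r\Delta}\ge(3(\Delta+1))^{-r}$. So $O(\Delta^r\log n)$ queries expose all non-edges with probability at least $1-1/n$.
\end{proof}

\subsection{Lower Bound for Adaptive Randomized Algorithms}\label{sec:lb-ad}
In the graphs used by Michel and Scott \cite{ms25}, an answer can carry about $\log\Delta$ bits. With edges of size at least three, we can reduce this to one bit.

\begin{theorem}\label{thm:lb-ad}
Let $r\ge3$ and $n\ge2r\Delta$. Every adaptive randomized algorithm for \HR{} needs $\Omega\big(r\Delta^2\log\frac n{r\Delta}\big)$ \MIS{} queries, with an absolute implicit constant.
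\end{theorem}
\begin{proof}
Let $k=\lceil\Delta/2\rceil$, $j=\lfloor(r-1)/2\rfloor$ and $q=\lfloor n/(r\Delta)\rfloor\ge2$. Choose the following disjoint objects:
\begin{itemize}
\item \emph{switch} vertices $s_1,\dots,s_k$;
\item sets $B_1,\dots,B_k$ of size $r-1-j$;
\item $k$ \emph{pools}, each consisting of $j$ parts of size $q$.
\end{itemize}
They use at most $krq\le n$ vertices. For each $u$, fix a subset $B'_u\subseteq B_u$ of size $j$.

For all $u<w$, we include the \emph{fixed} edge $B'_u\cup B_w\cup\{s_w\}$. For each $u$ and each pool, we include one \emph{secret} edge. It consists of $B_u$, the switch $s_u$, and one vertex from each part of the pool, chosen uniformly and independently. All edges have size $r$, and all degrees are at most $2k-1\le\Delta$. There are $q^{jk^2}$ equally likely inputs.

On a query $Q$, the oracle removes exactly those switches that lie in an edge inside $Q$. Every edge contains exactly one switch, so the result is a maximal independent set.

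We claim that each query has at most two possible answers. If $B_w\nsubseteq Q$, then $s_w$ is never removed. Let $u$ be the smallest index with $B_u\subseteq Q$, if there is one. For every $w>u$ with $B_w+s_w\subseteq Q$, a fixed edge causes $s_w$ to be removed. So only the status of $s_u$ can depend on the secret edges.

A deterministic algorithm with $t$ queries therefore has at most $2^t$ outputs. It succeeds with probability at least $\frac23$ only if $t\ge jk^2\log_2q-\log_2\frac32$.
\end{proof}

\noindent\textit{Remark:} Take $\lfloor n/(2r\Delta)\rfloor$ disjoint copies of this construction, each with $q=2$. This gives $2^{\Omega(n\Delta)}$ hypergraphs, so $\Omega(n\Delta)$ \IS{} queries are needed for the same parameters.

\section{Conclusion}\label{sec:conclusion}
We have shown that, for $n\ge2r\Delta$, reconstructing an $r$-uniform hypergraph of maximum degree $\Delta$ takes $r\Delta^2$ \MIS{} queries up to poly-logarithmic factors. Neither randomness nor knowledge of $\Delta$ is needed. Adaptivity is needed, since without it the exponent of $\Delta$ is $r$.

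Some gaps remain. For constant $r\ge3$ and $\Delta\le n^{1-\varepsilon}$, our randomized bounds differ by a factor of $\log\Delta$. The deterministic algorithm spends a second factor of $\log n$, and we have not optimized its power of $\log(r\Delta)$. We also do not close the logarithmic gap for deterministic non-adaptive algorithms on graphs, which is tied to an old problem on cover-free families \cite{ms25}.

Finally, both of our algorithms keep track of all $r$-sets. Can $r\Delta^2\cdot\poly(\log n)$ queries be achieved in time polynomial in $n$ and $\Delta$?

\begin{thebibliography}{99}

\bibitem{abm14}
Hasan Abasi, Nader~H. Bshouty, and Hanna Mazzawi.
On exact learning monotone DNF from membership queries.
arXiv:1405.0792, 2014.

\bibitem{a19}
Matthew Aldridge.
Individual testing is optimal for nonadaptive group testing in the linear regime.
{\em IEEE Trans. Inf. Theory}, 65(4):2058--2061, 2019.

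\bibitem{a86}
Noga Alon.
Covering graphs by the minimum number of equivalence relations.
{\em Combinatorica}, 6(3):201--206, 1986.

\bibitem{ac06}
Dana Angluin and Jiang Chen.
Learning a hidden hypergraph.
{\em J. Mach. Learn. Res.}, 7:2215--2236, 2006.

\bibitem{ac08}
Dana Angluin and Jiang Chen.
Learning a hidden graph using $O(\log n)$ queries per edge.
{\em J. Comput. Syst. Sci.}, 74(4):546--556, 2008.

\bibitem{bhw22}
Eric Balkanski, Oussama Hanguir, and Shatian Wang.
Learning low degree hypergraphs.
In {\em COLT}, 2022. arXiv:2202.09989.

\bibitem{bps22}
Wei~Heng Bay, Jonathan Scarlett, and Eric Price.
Optimal non-adaptive probabilistic group testing in general sparsity regimes.
{\em Information and Inference}, 11(3), 2022.

\bibitem{et90}
Paul Erd\H{o}s and Prasad Tetali.
Representations of integers as the sum of $k$ terms.
{\em Random Struct. Algorithms}, 1(3):245--261, 1990.

\bibitem{efms26}
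Tomer Ezra, Michal Feldman, Mathieu Molina, and Maya Schlesinger.
Sources of complexity in multi-agent combinatorial contracts.
arXiv:2611.41397, 2026.

\bibitem{h60}
Theodore~E. Harris.
A lower bound for the critical probability in a certain percolation process.
{\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{kw99}
Jyrki Kivinen and Manfred~K. Warmuth.
Boosting as entropy projection.
In {\em COLT}, pages 134--144, 1999.

\bibitem{kot25}
Christian Konrad, Conor O'Sullivan, and Victor Traistaru.
Graph reconstruction via MIS queries.
In {\em ITCS}, volume 325 of {\em LIPIcs}, pages 66:1--66:19, 2025. arXiv:2401.05845.

\bibitem{l88}
Nick Littlestone.
Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
{\em Machine Learning}, 2(4):285--318, 1988.

\bibitem{ms25}
Lukas Michel and Alex Scott.
Lower bounds for graph reconstruction with maximal independent set queries.
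{\em Theoretical Computer Science}, 1034:115121, 2025.

\bibitem{rs22}
Vojt\v{e}ch R\"odl and Marcelo Sales.
Some results and problems on clique coverings of hypergraphs.
arXiv:2206.01844, 2022.

\end{thebibliography}
\end{document}
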